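\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ub}{\bar u}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[Infinitely many conformal initial data sets in dimension three]{Generic non-compactness and infinite multiplicity of conformal initial data sets in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

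\begin{abstract}
In the physical dimension, the conformal method can generically assign infinitely many initial data sets to one choice of smooth free data. For the maximal Einstein--Klein--Gordon constraints on an asymptotically flat three-manifold, generic free data of size $o(|x|^{-\gamma})$, with $\frac32<\gamma<3$, yield either no solution or solutions of arbitrarily large mass. For $\gamma\ge 3$ they yield finitely many. Generic infinite multiplicity also holds in vacuum, near the flat slice of de Sitter space. On every closed three-manifold of positive Yamabe type we construct smooth data of constant mean curvature whose solutions have unbounded volume.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $3$, either closed or asymptotically flat. This paper is about the number of solutions $(u,W)$, with $u>0$, of the conformal constraint system
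\begin{align}
\triangle_g u+hu&=fu^5+au^{-7},\label{EL}\\
\operatorname{div}_g\mathcal L_gW&=\tfrac23u^6d\tau-\pi\,d\psi.\label{mom}
\end{align}
Here $\triangle_g=-\operatorname{div}_g\nabla$, $\mathcal L_g$ is the conformal Killing operator, and
\begin{equation}\label{coef}
h=\tfrac18\big(S_g-|\nabla\psi|^2\big),\qquad f=\tfrac18\big(2V(\psi)-\tfrac23\tau^2\big),\qquad a=\tfrac18\big(|\sigma+\mathcal L_gW|^2+\pi^2\big),
\end{equation}
where $S_g$ is the scalar curvature and $V$ is a potential. The \emph{free data} are a mean curvature $\tau$, a scalar field $\psi$, its momentum $\pi$ and a transverse traceless tensor $\sigma$. Each solution gives an initial data set for the Einstein equations with metric $u^4g$; see Bartnik--Isenberg \cite{BI}. When $\tau$ is constant the system reduces to the Einstein--Lichnerowicz equation \eqref{EL}. The method is meant to parametrize initial data sets by free data, so a basic question is whether the free data determine the solution at least up to a finite, or compact, ambiguity.

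\medskip
\noindent When $f$ takes positive values uniqueness is not expected. On closed manifolds, existence was obtained by Hebey--Pacard--Pollack \cite{HPP}, and multiplicity by Ma--Wei \cite{MW}, Premoselli \cite{P1} and Chru\'sciel--Gicquaud \cite{CG}. On asymptotically flat manifolds existence results are in Choquet-Bruhat--Isenberg--Pollack \cite{CIP}, and Baumgarte--\'O Murchadha--Pfeiffer \cite{BOP} found two branches of solutions in a radial model. In vacuum, Maxwell \cite{Max} found one-parameter families of solutions for exceptional symmetric data on flat tori, far from constant mean curvature. Castillon--Nguyen \cite{CN} recently constructed blowing-up solutions on the round sphere along a varying sequence of mean curvatures.

\medskip
\noindent Concerning compactness for \eqref{EL}, Druet--Hebey \cite{DH} proved on closed manifolds of dimension $3$, $4$ or $5$ that, when $a>0$, sequences of solutions of bounded energy are precompact, and that no energy bound is needed if $f>0$. Druet--Premoselli \cite{DP} and Premoselli \cite{P2} treated the coupled system. In the opposite direction, Premoselli--Wei \cite{PW} constructed special $C^2$ free data in dimensions $n\ge7$ for which the set of solutions is infinite and non-compact, and Premoselli \cite{P3} obtained examples for a coupled system in high dimensions. These results suggest that non-compactness for \eqref{EL} is an exceptional, high-dimensional phenomenon.

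\medskip
\noindent We show that it occurs in dimension $3$, for smooth data and the standard massive scalar field, and that for isolated systems it is \emph{generic} below a sharp rate of decay. By asymptotically flat we mean complete, without boundary, with one end on which $\partial^j(g_{il}-\de_{il})=O(|x|^{-\nu-j})$ for all $j$ and $S_g=O(|x|^{-q})$, where $\frac12<\nu<1$ and $q>3$. Solutions are then required to satisfy $u\to1$ and $W=O(|x|^{-\nu})$ at infinity. Let $\wt x\ge1$ be a smooth function equal to $|x|$ far out. We denote by $\mathcal S_\gamma$ the Fr\'echet space of smooth tensor fields $T$ such that $|\nabla^jT|=o(|x|^{-\gamma})$ for all $j\ge 0$, with the seminorms $\sup\wt x^\gamma|\nabla^jT|$. We let $\mathcal D_\gamma$ be the space of triples $(\sigma,\psi,\pi)$ of class $\mathcal S_\gamma$ with $\sigma$ transverse traceless. The range $\gamma>\frac32$ is that of finite energy. The main result of the paper is the following.

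\begin{theo}\label{Th1}
Let $(M,g)$ be an asymptotically flat three-manifold. Let $V(\psi)=\frac12m^2\psi^2$ with $m>0$, and let $\tau=0$.
\begin{enumerate}
\item[(i)] If $\frac32<\gamma<3$, then for all free data in a residual subset of $\mathcal D_\gamma$, the system \eqref{EL}--\eqref{mom} has either no solution, or a sequence of solutions such that the ADM masses of the metrics $u_k^4g$ tend to $+\infty$.
\item[(ii)] If $\gamma\ge3$, then for all free data in an open and dense subset of $\mathcal D_\gamma$, it has only finitely many solutions.
\end{enumerate}
\end{theo}

\noindent If $\triangle_g+\frac18S_g$ is coercive, for instance if $S_g\ge0$, all small free data admit a solution. Thus for $\gamma<3$, generic free data near those of Minkowski space produce infinitely many pairwise non-isometric initial data sets. In the weighted $W^{2,p}$ spaces customary for the constraint equations, conclusion (i) holds for every $\gamma>\frac32$; see Remark \ref{sob}. The proof also gives explicit real-analytic examples with $f>0$ everywhere.

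\begin{corol}\label{cor}
On Euclidean $\RR^3$, let $V(\psi)=\frac12m^2\psi^2$ with $m>0$, let $\tau$, $\sigma$, $\pi$ vanish, and let
\[\psi(x)=\epsilon\,\frac{4+\cos x_1+\cos x_2+\cos x_3}{1+|x|^2}.\]
For every small $\epsilon>0$, equation \eqref{EL} has solutions of arbitrarily large ADM mass.
\end{corol}

\noindent Matter is not needed. The same phenomenon occurs for the fully coupled vacuum system with a cosmological constant, arbitrarily close to constant mean curvature.

\begin{theo}\label{Th2}
On Euclidean $\RR^3$, let $V\equiv\Lambda>0$ and $\psi=\pi=0$. Let $\frac32<\gamma<3$, and consider the space of pairs $(\sigma,\tau)$ with $\sigma\in\mathcal S_\gamma$ transverse traceless and $\tau-\sqrt{3\Lambda}\in\mathcal S_{2\gamma}$. For all pairs in a residual subset of a neighborhood of the de Sitter data $(0,\sqrt{3\Lambda})$, the system \eqref{EL}--\eqref{mom} has solutions whose metrics have arbitrarily large ADM mass.
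\end{theo}

\noindent On closed manifolds we obtain the three-dimensional counterpart of the theorem of \cite{PW}, with smooth data and with the potential prescribed.

\begin{theo}\label{Th3}
Let $(M,g)$ be a closed three-manifold of positive Yamabe type. Let $V(\psi)=\frac12m^2\psi^2$ with $m>0$, let $\tau\in\RR$ and $\pi=0$, and let $\sigma\not\equiv0$ be smooth and transverse traceless. There is $\psi\in C^\infty(M)$, with $f\ge0$, for which \eqref{EL} has a sequence of solutions satisfying $\operatorname{Vol}(M,u_k^4g)\to+\infty$. If $\tau\ne0$, one can arrange that $f$ vanishes at exactly one point.
\end{theo}

\noindent A single zero of $f$ is therefore enough to destroy a priori bounds of the kind proved in \cite{DH}. We make no genericity claim in Theorem \ref{Th3}.

\medskip
\noindent The exponent $3$ can be understood as follows. Place a bubble of height $\la/\de$ and width $\de$ at a positive local maximum $\xi$ of $\psi$. The equation forces $\psi(\xi)\approx\de\la^{-2}$, and the Pohozaev identity then balances the bubble against the background when $\triangle_g\psi(\xi)\approx\la^{-3}$. Seen from the core of the manifold the bubble has size $\la/|\xi|$, which is negligible when $|\xi|^3\triangle_g\psi(\xi)$ is large. The energy of these bubbles is unbounded.

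\medskip
\noindent Several ideas are borrowed. Adding a bubble to a strictly stable solution is the ansatz of \cite{PW}. Accumulating sites of concentration are used in Brendle \cite{Bre} and in \cite{PW}, and maxima escaping to infinity in Yan \cite{Yan}. A pointwise reduction was applied to a coupled system in \cite{P3}. Our a priori estimate uses the Pohozaev identity at the radius of influence of a bubble, a strategy going back to Schoen; see Li--Zhu \cite{LZ} and \cite{DH}.

\medskip
\noindent Section \ref{setting} collects preliminary facts. Sections \ref{reduction} and \ref{estimates} prove a gluing result which is common to the three theorems. Part (i) of Theorem \ref{Th1} and Corollary \ref{cor} are deduced in Section \ref{slow}. Part (ii) occupies Sections \ref{apriori} and \ref{conclusion}. Theorems \ref{Th2} and \ref{Th3} are proved in Sections \ref{vacuum} and \ref{closed}.

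\section{Setting of the problem}\label{setting}

\noindent If $M$ is closed we set $\wt x\equiv1$. We write $d$ for the distance, $\triangle$ for the nonnegative Euclidean Laplacian and $\omega_2$ for the area of the unit sphere. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We fix a small $r_0>0$ and set $R(\xi)=r_0\wt\xi$. Then each ball $B_\xi(8R(\xi))$ is a convex normal ball on which $\frac12\le\wt x/\wt\xi\le2$, and in normal coordinates $y$ at $\xi$,
\begin{equation}\label{normal}
|g_{ij}-\de_{ij}|+|y||\partial g_{ij}|\le C\wt\xi^{-2-\nu}|y|^2.
\end{equation}

Let $\CC_q$, $q>3$, be the space of continuous functions with finite norm $\sup\wt x^q|F|$. Let $\CC_0$ be the space of continuous functions tending to zero at infinity, with the sup norm. Both equal $C^0(M)$ if $M$ is closed. The coefficients of \eqref{EL} will always lie in $\CC_q$. Solutions are understood in $W^{2,p}_{loc}$ for all finite $p$, and are smooth when the data are. Errors are measured in the norm
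\[\|F\|_*=\sup_{x\in M}\int_M\frac{|F(y)|}{d(x,y)}\,dv_g(y)\le C\|F\|_{\CC_q}.\]
If $F$ is supported in $B_\xi(2R(\xi))$ and $|F|\le\Phi(d(\xi,\cdot))$ with $\Phi$ nonincreasing, rearrangement gives
\begin{equation}\label{kato}
\|F\|_*\le C\int_0^{2R(\xi)}\Phi(r)\,r\,dr.
\end{equation}

An operator $L=\triangle_g+v$, with $v\in\CC_q$, is \emph{coercive} if its quadratic form dominates a positive multiple of $\int(|\nabla w|^2+\wt x^{-2}w^2)$ on $C_c^\infty(M)$. Its Green's function $G$ then satisfies, for some $\Gamma\ge1$,
\begin{equation}\label{green}
\|v\|_{\CC_q}\le\Gamma,\qquad \Gamma^{-1}\le d(x,y)\,G(x,y)\le\Gamma.
\end{equation}
This is classical on closed manifolds. In the asymptotically flat case it holds for $\triangle_g$, and $v$ is a small perturbation in the sense of Pinchover \cite{Pin}, so the two Green's functions are comparable. By a Neumann series, $\Gamma$ can be taken locally uniform in $v\in\CC_q$. In particular $\|L^{-1}F\|_\infty\le\Gamma\|F\|_*$. For $F\in\CC_q$ we have $L^{-1}F=O(\wt x^{-1})$ and $\nabla L^{-1}F=O(\wt x^{-2})$, and $L^{-1}:\CC_q\to\CC_0$ is compact.

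A solution $\ub$ of \eqref{EL} is \emph{strictly stable} if the linearized operator
\begin{equation}\label{lin}
L=\triangle_g+h-5f\ub^4+7a\ub^{-8}
\end{equation}
is coercive.

\begin{lemma}\label{persist}
Let $\ub_\infty$ be a strictly stable solution for the coefficients $(h_\infty,f_\infty,a_\infty)$, and let $(h_k,f_k,a_k)$ converge to these in $\CC_q$. For large $k$, the equation with coefficients $(h_k,f_k,a_k)$ has a unique solution $\ub_k$ in a fixed $L^\infty$-neighborhood of $\ub_\infty$. These solutions converge uniformly to $\ub_\infty$ and are strictly stable, and their linearized operators satisfy \eqref{green} with $\Gamma$ independent of $k$.
\end{lemma}

\begin{proof}
The equation for $\ub_\infty+w$ has the form $w=L_\infty^{-1}F_k(w)$. Here $F_k(0)\to0$ in $\CC_q$, and $F_k:\CC_0\to\CC_q$ has Lipschitz constant $O(\rho)+o(1)$ on the ball of radius $\rho$. The contraction principle applies, and the potentials in \eqref{lin} converge in $\CC_q$.
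\end{proof}

For the rest of this section we are in the setting of Theorem \ref{Th1}. With the weight convention of Bartnik \cite{Bar}, $\operatorname{div}_g\mathcal L_g:W^{2,p}_{-\nu}\to L^p_{-\nu-2}$ is an isomorphism for $3<p<\infty$; see \cite[Section 7]{CIP}. So \eqref{mom} determines $W$ linearly from $\pi\,d\psi$, and $|\mathcal L_gW|\le C\wt x^{-1-\nu}$. After decreasing $q>3$, the coefficients \eqref{coef} depend continuously in $\CC_q$ on the free data. The ADM mass is given by
\begin{equation}\label{mass}
m_{ADM}(u^4g)=m_{ADM}(g)+\frac2{\omega_2}\int_M\big(fu^5+au^{-7}-hu\big)\,dv_g.
\end{equation}

\begin{lemma}\label{star}
If the free data $(\sigma,\psi,\pi)$ admit a solution, then for $0<t<1$ the free data $(t^2\sigma,t\psi,t\pi)$ admit a strictly stable solution.
\end{lemma}

\begin{proof}
Let $u$ be the given solution. The new coefficients satisfy $h_t\ge h$, $f_t=t^2f$ and $0\le a_t\le a$. Since $(\triangle_g+h)u\ge0$, we have $\int(|\nabla w|^2+hw^2)\ge\int u^2|\nabla(w/u)|^2$. By Hardy's inequality $\triangle_g+h$ and $\triangle_g+h_t$ are coercive. The solution of $(\triangle_g+h_t)\underline u=0$ tending to $1$ satisfies $0<\underline u\le u$. For the new equation $\underline u$ is a subsolution and $u$ is a supersolution, so there is a solution $u_t$ between them \cite[Section 8]{CIP}.

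Let $L_t$ be the linearized operator at $u_t$. If $f\equiv0$ it is clearly coercive. Otherwise, by convexity of the nonlinearity, $z=u-u_t\ge0$ satisfies $L_tz\ge(1-t^2)fu^5$. Hence $z>0$, and the quadratic form of $L_t$ is at least $(1-t^2)\int fu^5z^{-1}w^2$. If this form vanished at some $w\neq0$ in $\dot H^1$, then $|w|$ would solve $L_t|w|=0$ and vanish where $f>0$, against the strong maximum principle. The form is thus positive definite. It is a compact perturbation of the Dirichlet form, so it is coercive.
\end{proof}

\section{The finite-dimensional reduction}\label{reduction}

\noindent We consider points $x_k\in M$, positive numbers $\de_k,\ell_k,\la_k$ with
\begin{equation}\label{scales}
\ell_k=o(\la_k),\qquad\la_k=o(\wt{x_k}),
\end{equation}
and continuous maps $\xi_k$ from the closed unit ball $\overline{B_0(1)}\subset\RR^3$ to $B_{x_k}(\ell_k)$. Tangent spaces over $B_{x_k}(\ell_k)$ are identified with $\RR^3$ by a continuous orthonormal frame; in the applications it is the Gram--Schmidt frame of the coordinates in use. We often drop the index $k$, and we write
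\[\xi=\xi_k(p),\qquad R=R(\xi),\qquad r=d(\xi,\cdot),\qquad s=\de+r.\]
We say that a sequence $(f_k)$ \emph{has peaks} at $(x_k)$ if there are constants $\kappa,\beta>0$ and a quadratic form $A$ of positive trace such that, uniformly for $|p|\le1$,
\begin{align}
&f_k(\xi)=(\kappa+o(1))\,\de^2\la^{-4},\label{H1}\\
&\la^5\de^{-3}\big(f_k(\exp_\xi\de y)-f_k(\xi)\big)\to-\beta\,p\cdot y-A(y)\quad\text{locally uniformly in }y,\label{H2}\\
&|f_k-f_k(\xi)|\le C\big(\de\la^{-5}s^2+\la^{-6}s^4\big)\quad\text{and}\quad|f_k|\le C\la^{-6}\ell^4\quad\text{in }B_\xi(2R).\label{H3}
\end{align}
These conditions imply $\de\la\le C\ell^2$, so that $\de\ll\ell\ll\la\ll R$. They are preserved if each $f_k$ is changed by a sufficiently small amount in $L^\infty$, depending on $k$.

\begin{prop}\label{glue}
In the situation of Lemma \ref{persist}, assume that $(f_k)$ has peaks. Then for large $k$ the equation with coefficients $(h_k,f_k,a_k)$ has a solution $u_k$ such that, for some $p$,
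\begin{equation}\label{size}
C^{-1}\Big(1+\frac\la s\Big)\le u_k\le C\Big(1+\frac\la s\Big)\quad\text{in }M.
\end{equation}
If $M$ is asymptotically flat, then $m_{ADM}(u_k^4g)\ge C^{-1}\la_k-C$.
\end{prop}

The proof is completed in Section \ref{estimates}. Let
\[U(y)=(1+|y|^2)^{-\frac12},\qquad Z_0=(|y|^2-1)U^3=-2y\cdot\nabla U-U,\qquad Z_i=y_iU^3\quad(1\le i\le3).\]
Then $\triangle U=3U^5$. The $Z_i$ are orthogonal in $L^2(U^4dy)$, and they span the space of solutions of $\triangle Z=15U^4Z$ in $\dot H^1(\RR^3)$; see Bianchi--Egnell \cite{BE}. For $t$ in a compact subinterval of $(0,\infty)$ we set
\begin{equation}\label{bubble}
\ve=f_k(\xi),\qquad\mu=t^2\de,\qquad B=\chi\Big(\frac rR\Big)\Big(\frac3\ve\Big)^{\frac14}\Big(\frac\mu{\mu^2+r^2}\Big)^{\frac12}.
\end{equation}
By \eqref{H1}, $B\le C\la/s$ everywhere and $B\ge C^{-1}\la/s$ for $r\le R$. The function
\[Q=\ve B^4=3\chi(r/R)^4\mu^2(\mu^2+r^2)^{-2}\]
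depends only on $\xi$ and $\mu$. On its support we regard $Z_i$ as a function on $M$ through $x=\exp_\xi(\mu y)$. For $c\in\RR^4$ we write $c\cdot Z=\sum c_iZ_i$.

\begin{lemma}\label{linear}
There is $C_1$, depending only on $(M,g)$, $q$ and $\Gamma$, with the following property. Let $L$ be coercive and satisfy \eqref{green}, and let $\mu\le R/C_1$. For every $F\in\CC_q$ there is a unique pair $T(F)=(w,c)\in\CC_0\times\RR^4$ such that
\[Lw-5Qw=F+Q\,c\cdot Z,\qquad\int_MQZ_iw\,dv_g=0\quad(0\le i\le3).\]
It satisfies $\|w\|_\infty+|c|\le C_1\|F\|_*$. The operator $T:\CC_q\to\CC_0\times\RR^4$ is compact and depends continuously on $(\mu,\xi)$.
\end{lemma}

\begin{proof}
The map $(w,c)\mapsto\big(w-L^{-1}(5Qw+Q\,c\cdot Z),\,(\int QZ_iw)_i\big)$ is Fredholm of index zero on $\CC_0\times\RR^4$, and is norm-continuous in $(\mu,\xi)$. Since $L^{-1}$ is compact, it suffices to prove the estimate.

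If the estimate fails, there is a sequence along which $\mu/R\to0$, $\|F\|_*\to0$ and $\|w\|_\infty+|c|=1$. The function $\tilde w=w-L^{-1}F=L^{-1}(5Qw+Q\,c\cdot Z)$ satisfies $\|\tilde w-w\|_\infty\to0$, and by \eqref{green}
\begin{equation}\label{decay}
|\tilde w|\le C\mu/(\mu+r).
\end{equation}
Along a subsequence $c$ converges, and $\tilde w(\exp_\xi\mu y)$ converges in $C^1_{loc}$ to a function $\hat w=O(|y|^{-1})$ with
\[\triangle\hat w-15U^4\hat w=3U^4c\cdot Z,\qquad\int U^4Z_i\hat w\,dy=0.\]
Testing against the $Z_i$ gives $c=0$. Then $\hat w\in\dot H^1$ is a combination of the $Z_i$, so it vanishes. With \eqref{decay} we get $\|w\|_\infty+|c|\to0$, a contradiction.
\end{proof}

From now on $h,f,a,\ub$ stand for $h_k,f_k,a_k,\ub_k$, and $L$ is given by \eqref{lin}. The function $u=\ub+B+w$ solves \eqref{EL} if and only if
\begin{equation}\label{eqw}
Lw-5Qw=E+N(w),
\end{equation}
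where $E=(f-\ve)B^5+5Q\ub$ and, with $v=\ub+w$,
\begin{equation}\label{defN}
\begin{aligned}
N(w)={}&\big[\ve B^5-(\triangle_g+h)B\big]+5(f-\ve)B^4v+f\big(u^5-B^5-5B^4v-v^5\big)\\
&+f\big(v^5-\ub^5-5\ub^4w\big)+a\big(u^{-7}-\ub^{-7}+7\ub^{-8}w\big).
\end{aligned}
\end{equation}
The term $E$ is of order one in the norm $\|\cdot\|_*$ and determines the parameters $(t,p)$. The term $N$ is an error.

\section{Reduced equations and error estimates}\label{estimates}

\noindent Let $\mathcal E$ vanish outside $B_\xi(2R)$ and be given in this ball by
\[\mathcal E=\frac1{\la s}\min\Big(1,\frac\ell s\Big)^3+\frac\la{R^2s}.\]
By \eqref{kato}, $\|\mathcal E\|_*\le C(\ell/\la+\la/R)=o(1)$. We use the first bound in \eqref{H3} where $s\le\ell$, and the second where $s>\ell$. Together with $|f|\le CR^{-2}$ in $B_\xi(2R)$ and, for $s>\ell$, with $B^3\le B^4+B$, this gives
\begin{equation}\label{point}
|f-\ve|B^5\le C\big(\de s^{-3}+\mathcal E\big),\qquad|f-\ve|B^4+|f|(B^3+B)\le C\mathcal E.
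\end{equation}

\begin{claim}\label{c1}
Let $(w_0,c^0)=T(E)$. There are positive constants $\alpha_0,\alpha_1,\alpha_2$, depending only on $\kappa,\beta,A$, such that uniformly in $(t,p)$,
\[|w_0|\le C(\de/s)^{\frac12}+o(1),\qquad c^0=\big(\alpha_0t^3-\alpha_1\ub_\infty(x_k),\ \alpha_2tp\big)+o(1).\]
\end{claim}

\begin{proof}
By \eqref{point}, $|E|+Q\le C(\de^{1/2}s^{-5/2}+\mathcal E)$ in $B_\xi(2R)$. The integral of $\de^{1/2}s^{-5/2}$ against $d(x,\cdot)^{-1}$ over this ball is at most $C(\de/s(x))^{1/2}$. So $\|E\|_*\le C$, and $w_0$ and $c^0$ are bounded. The first estimate now follows from $w_0=L^{-1}(E+5Qw_0+Q\,c^0\cdot Z)$.

Take any subsequence along which $t$, $p$ and $c^0$ converge and $\ub_\infty(x_k)\to u_*$. By \eqref{H1} and \eqref{H2}, a further subsequence of $w_0(\exp_\xi\mu y)$ converges in $C^1_{loc}$ to a function $\hat w=O(|y|^{-1/2})$ with
\[\triangle\hat w-15U^4\hat w=15u_*U^4-(3/\kappa)^{\frac54}\big(\beta t\,p\cdot y+t^3A(y)\big)U^5+3U^4c^0\cdot Z.\]
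We test against $\chi(|y|/\rho)Z_j$ and let $\rho\to\infty$. The left-hand side contributes $O(\rho^{-1/2})$. On the right-hand side, integration by parts gives
\[15\int U^4Z_0=\int\triangle Z_0=\omega_2,\qquad\int A(y)U^5Z_0=\frac29\operatorname{tr}A\int|y|^2U^6>0,\]
while $\int y_iU^5Z_i>0$ for $1\le i\le3$. The cross terms vanish by parity. This gives the expansion of $c^0$.
\end{proof}

We now fix $0<t_-<t_+$ with $\alpha_0t_-^3<\alpha_1\inf\ub_\infty$ and $\alpha_0t_+^3>\alpha_1\sup\ub_\infty$, and we let $\mathcal P=[t_-,t_+]\times\overline{B_0(1)}$.

\begin{claim}\label{c2}
Let $0<\eta\le\frac14\inf\ub_\infty$, $\|\phi\|_\infty\le\eta$ and $(t,p)\in\mathcal P$. For large $k$ the function $u=\ub+B+w_0+\phi$ satisfies \eqref{size}, and
\[\|N(w_0+\phi)\|_*\le C\eta^2+o(1),\]
uniformly in $(\phi,t,p)$ and with $C$ independent of $\eta$.
\end{claim}

\begin{proof}
We have $(\de/s)^{1/2}\le(\de/\la)^{1/2}(1+\la/s)$, so \eqref{size} follows from Claim \ref{c1}. Without its cut-off, $B$ solves $\triangle B=\ve B^5$ in normal coordinates. On radial functions $\triangle_g-\triangle=O(rR^{-2})\partial_r$, and $|h|\le CR^{-2}$ on the support of $B$. Hence the bracket in \eqref{defN} is $O(\la R^{-2}s^{-1})$. Since $v$ is bounded, \eqref{point} shows that the whole first line of \eqref{defN} is $O(\mathcal E)$. Since $u$ is bounded from below, the second line is at most
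\[C\wt x^{-q}\big(w^2+\min(1,B)\big)\le C\wt x^{-q}\big(\eta^2+o(1)+\la/s\big).\]
Finally $\wt x^{-q}\la/s\le C\mathcal E+(\la/R)\wt x^{-q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
With Section \ref{vacuum} in view, we allow an extra term $\NN_k(\phi,t,p)$ on the right-hand side of \eqref{EL}. We assume that for each $k$ it is continuous and bounded with values in $\CC_q$, and that
\begin{equation}\label{extra}
\|\NN_k(\phi,t,p)\|_*\le\frac\eta{2C_1}+o(1)\qquad\text{uniformly for }\|\phi\|_\infty\le\eta,\ (t,p)\in\mathcal P.
\end{equation}
For Proposition \ref{glue} itself, $\NN_k=0$.

Set $(\phi',c^1)=T\big(N(w_0+\phi)+\NN_k\big)$ and $c=c^0+c^1$. By Claim \ref{c2}, if $\eta$ is fixed small and $k$ is large, then $\|\phi'\|_\infty+|c^1|\le\eta$. By Claim \ref{c1}, for $\eta$ small we also have
\begin{equation}\label{outward}
c_0<0\ \text{ if }t=t_-,\qquad c_0>0\ \text{ if }t=t_+,\qquad\sum_{i=1}^3c_ip_i>0\ \text{ if }|p|=1.
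\end{equation}
Let $\Pi$ be the nearest point projection of $\RR^4$ onto $\mathcal P$. The map
\[(\phi,t,p)\mapsto\big(\phi',\ \Pi((t,p)-c)\big)\]
is a continuous compact self-map of $\{\phi\in\CC_0:\|\phi\|_\infty\le\eta\}\times\mathcal P$. It has a fixed point by Schauder's theorem. There $-c$ lies in the outer normal cone of $\mathcal P$ at $(t,p)$. By \eqref{outward}, $(t,p)$ is an interior point, and so $c=0$. Thus $w=w_0+\phi$ solves \eqref{eqw} with the extra term $\NN_k$, and \eqref{size} holds.

It remains to estimate \eqref{mass}. We have $u^5=B^5+O(B^4+1)$ and $\int\ve B^5\ge C^{-1}\la$. Splitting at $s=\ell$ and using \eqref{H3},
\[\int_M\big(|f-\ve|B^5+|f|B^4\big)\,dv_g\le C\big(\de\ln(\ell/\de)+\ell^2/\la\big)=o(\la).\]
The integral of $|f|+|a|u^{-7}+|h|u$ is bounded. This gives the lower bound on the mass.
\end{proof}

\section{Infinite multiplicity for slowly decaying data}\label{slow}

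\noindent We first record how peaks arise from a scalar field. Assume \eqref{scales}, and let $\psi_k$ be functions such that, uniformly in $p$,
\begin{equation}\label{square}
\begin{aligned}
&\psi_k(\xi)=(1+o(1))\,\de\la^{-2},\\
&\la^3\de^{-2}\big(\psi_k(\exp_\xi\de y)-\psi_k(\xi)\big)\to-2p\cdot y-A_0(y)\quad\text{locally uniformly in }y,\\
&|\psi_k-\psi_k(\xi)|\le C\la^{-3}s^2\quad\text{and}\quad|\psi_k|\le C\la^{-3}\ell^2\quad\text{in }B_\xi(2R),
\end{aligned}
\end{equation}
where $\operatorname{tr}A_0>0$. Writing $\psi_k^2-\psi_k(\xi)^2=2\psi_k(\xi)(\psi_k-\psi_k(\xi))+(\psi_k-\psi_k(\xi))^2$, we see that for any $\kappa>0$ the sequence $(\kappa\psi_k^2)$ has peaks, with $\beta=4\kappa$ and $A=2\kappa A_0$.

We fix $\Psi\in C_c^\infty(B_0(1))$ with $\Psi(x)=1-|x|^2$ near the origin.

\begin{proof}[Proof of Theorem \ref{Th1}(i)]
Let $\mathcal A\subset\mathcal D_\gamma$ be the set of free data admitting a solution. Let $\mathcal G_j$ be the interior of the set of free data admitting a solution of mass greater than $j$. We show that $\mathcal A\subset\overline{\mathcal G_j}$ for all $j\in\mathbb N$. The sets $\mathcal G_j\cup(\mathcal D_\gamma\setminus\overline{\mathcal A})$ are then open and dense, and their intersection is the required residual set.

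By Lemmas \ref{star} and \ref{persist}, and since $C_c^\infty$ is dense in $\mathcal S_\gamma$, it is enough to treat free data $(\sigma,\psi,\pi)$ which have a strictly stable solution and for which $\psi$ has compact support. In the chart at infinity choose $x_k\to\infty$. Since $\gamma<3$, we can choose $\la_k$ with
\begin{equation}\label{choice}
|x_k|^{\gamma/3}\ll\la_k\ll|x_k|.
\end{equation}
Let $\ell_k=1$, and set
\begin{equation}\label{bump}
\psi_k=\psi+\la_k^{-3}\ell_k^2\,\Psi\Big(\frac{x-x_k}{\ell_k}\Big),\qquad\de_k=\frac{\ell_k^2}{\la_k},\qquad\xi_k(p)=x_k+\de_kp.
\end{equation}
Then $\psi_k\to\psi$ in $\mathcal S_\gamma$. For large $k$, $\psi$ vanishes on $B_\xi(2R)$, and $\exp_\xi\de y=x_k+\de(p+y)+o(\de)$. Hence \eqref{square} holds with $A_0(y)=|y|^2$.

We claim that $(\sigma,\psi_k,\pi)\in\mathcal G_j$ for large $k$. If not, then along a subsequence there are free data arbitrarily close to $(\sigma,\psi_k,\pi)$ with no solution of mass greater than $j$. We choose them so close that they converge to $(\sigma,\psi,\pi)$ and that their coefficients $f_k$ still have peaks. As $\la_k\to\infty$, this contradicts Proposition \ref{glue}.
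\end{proof}

\begin{rem}\label{sob}
Let $3<p<\infty$ and let $\gamma>\frac32$ be arbitrary. Replace $\mathcal D_\gamma$ by the space of triples $(\sigma,\psi,\pi)\in W^{1,p}_{-\gamma}\times W^{2,p}_{-\gamma}\times W^{1,p}_{-\gamma}$ with $\sigma$ transverse traceless. The coefficients still depend continuously in $\CC_q$ on the data. Take $\la_k=|x_k|^{1/2}$ in \eqref{bump}. Then $\|\psi_k-\psi\|_{W^{2,p}_{-\gamma}}\le C|x_k|^{\gamma+2}\ell_k^{3/p}$, which tends to zero if $\ell_k\to0$ fast enough. The rest of the proof is unchanged, so conclusion (i) holds in these spaces.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $a=0$, and $h$ and $f$ are $O(\epsilon^2\wt x^{-4})$. For small $\epsilon$, Lemma \ref{persist} gives a strictly stable solution close to $1$. Fix such an $\epsilon$. Let $z_k=(z_{k,1},0,0)\to\infty$ with $\cos z_{k,1}=1$. The functions $\psi(z_k+x)/\psi(z_k)$ converge in $C^3_{loc}$ to $\frac17(4+\sum\cos x_i)$. So $\psi$ has critical points $x_k=z_k+o(1)$ with $\nabla^2\psi(x_k)/\psi(x_k)\to-\frac17\mathrm{Id}$. Set
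\[\la_k=\psi(x_k)^{-\frac13},\qquad\ell_k=1,\qquad\de_k=\la_k^{-1},\qquad\xi_k(p)=x_k+14\de_kp.\]
Then $\la_k$ is comparable to $|x_k|^{2/3}$, and $|\psi|+|\nabla^2\psi|\le C\la_k^{-3}$ in $B_\xi(2R)$. Thus \eqref{square} holds for the constant sequence $\psi_k=\psi$, with $A_0(y)=|y|^2/14$, and Proposition \ref{glue} applies.
\end{proof}

\section{A priori estimates for rapidly decaying data}\label{apriori}

\begin{prop}\label{bound}
Let $(M,g)$ be asymptotically flat. Let $(h_k)$ and $(a_k)$ be bounded in $\CC_q$, with $a_k\ge0$. Let $\psi_k\to\psi$ in $\mathcal S_3$, and assume that $0$ is a regular value of $\psi$. If $u_k$ solves \eqref{EL} with coefficients $(h_k,\psi_k^2,a_k)$, then $C^{-1}\le u_k\le C$. Consequently $(u_k-1)$ is precompact in $\CC_0$.
\end{prop}

\begin{proof}
Let $L_0=\triangle_g+C\wt x^{-q}$, with $C>0$ such that $C\wt x^{-q}\ge h_k$, and let $G$ be its Green's function. Then $F_k=L_0u_k\ge\psi_k^2u_k^5$, and
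\begin{equation}\label{rep}
u_k=\underline u+\int_MG(\cdot,y)F_k(y)\,dv_g(y),
\end{equation}
where $L_0\underline u=0$ and $\underline u\to1$ at infinity. In particular $u_k\ge b_0=\inf\underline u>0$, and the equation can be written
\begin{equation}\label{eqtheta}
\triangle_gu_k=\psi_k^2u_k^5+\theta_ku_k,\qquad|\theta_k|\le C\wt x^{-q}.
\end{equation}
Take a ball on which the $\psi_k^2$ are bounded away from zero for large $k$. Testing against the first Dirichlet eigenfunction of $L_0$ shows that the infimum of $u_k$ on this ball is bounded. So $\int F_k\wt y^{-1}dv_g\le C$ by \eqref{green} and \eqref{rep}. For $r\le R(x)$, the mean of $G(\cdot,y)$ over $B_x(r)$ is at most $C/(r+d(x,y))\le C\wt x/(r\wt y)$. Therefore
\begin{equation}\label{means}
\int_{B_x(R(x))}\psi_k^2u_k^5\,dv_g\le C\wt x,\qquad r^{-3}\int_{B_x(r)}u_k\,dv_g\le C\frac{\wt x}r.
\end{equation}
We assume by contradiction that $\sup u_k\to\infty$, and we pass to subsequences freely.

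\begin{claim}\label{c3}
There are points $x_k$ and numbers $\de_k\ll\la_k\le C\wt{x_k}$ such that:
\begin{enumerate}
\item[(a)] either $\la_k=o(\wt{x_k})$ or $x_k\to\infty$;
\item[(b)] $\la_k|\psi_k|u_k\le C$ in $B_{x_k}(4R(x_k))$;
\item[(c)] the functions $v_k(y)=\de_k\la_k^{-1}u_k(\exp_{x_k}\de_ky)$ and $K_k(y)=\la_k^2\de_k^{-1}\psi_k(\exp_{x_k}\de_ky)$ converge in $C^1_{loc}(\RR^3)$ to $U$ and to $\pm\sqrt3$ respectively.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{c3}]
Let $N_k=\max\wt x|\psi_k|u_k$. If $N_k\to\infty$, let $x_k$ realize this maximum and set $\la_k=\wt{x_k}/N_k$. If $N_k$ is bounded, let $x_k$ be a maximum point of $u_k$ and set $\la_k=\wt{x_k}$. In both cases $u_k(x_k)\to\infty$ and (b) holds. We set $\de_k=\la_k/u_k(x_k)$. Then $v_k(0)=1$, $|K_k|v_k\le C$, and $v_k$ solves $\triangle_{g_k}v_k=K_k^2v_k^5+o(1)v_k$ for metrics $g_k$ converging to the Euclidean one. On compact sets $|\nabla K_k|\le C\la_k^2\wt{x_k}^{-3}$ and $\nabla^2K_k\to0$, so $K_k$ converges to an affine function $K$.

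In the first case $K\equiv\pm1$. Hence $v_k$ is locally bounded and converges to a positive solution of $\triangle v=v^5$.

In the second case $v_k\le1$, and the limit $v$ solves $\triangle v=K^2v^5$ with $v(0)=1$. By \eqref{means}, $K^2v^5$ is integrable and the means of $v$ over large balls tend to zero. So $v$ is the Newtonian potential of $K^2v^5$. In particular $K\not\equiv0$ and $\int|\nabla v|^2=\int K^2v^6<\infty$. If $K$ were not constant, the Pohozaev identity centered at a zero of $K$ would give $\frac12\int|\nabla v|^2=\frac56\int K^2v^6$, which is absurd. So $K$ is a nonzero constant. If $x_k$ converged to a point $x_\infty$, we would have $\psi(x_\infty)=0$ because $N_k$ is bounded, and $\nabla\psi(x_\infty)=0$ because $\nabla K=0$. This is excluded by assumption, so $x_k\to\infty$.

In both cases the theorem of Caffarelli--Gidas--Spruck \cite{CGS} shows that $v$ is a multiple of a translate of a dilate of $U$. We obtain (c) after moving $x_k$ by $O(\de_k)$ and multiplying $\de_k$ and $\la_k$ by constants.
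\end{proof}

We may assume that the sign in (c) is positive. Fix $b_1>0$ with $b_1\la_k\le R(x_k)$.

\begin{claim}\label{c4}
If $\de_k\ll d(z_k,x_k)\le2b_1\la_k$, then $u_k(z_k)\ge b_0+(1-o(1))\,\la_k/d(z_k,x_k)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c4}]
Let $y_k$ satisfy $d(y_k,x_k)=O(\de_k)$. We rescale $G(\cdot,y_k)$ at the scale $d(z_k,y_k)$. By (a), the rescaled operators converge to $\triangle$ on $\RR^3$ with at most one point removed, and this point differs from the limits of $y_k$ and $z_k$. By \eqref{green}, the limit function is bounded near that point and decays at infinity, so it is the Euclidean fundamental solution. Thus $\omega_2\,d(z_k,y_k)G(z_k,y_k)\to1$. By (c), the integral of $\la_k^{-1}\psi_k^2u_k^5$ over $B_{x_k}(\rho\de_k)$ tends to $\int_{B_0(\rho)}3U^5$, and this tends to $\omega_2$ as $\rho\to\infty$. We conclude with \eqref{rep}.
\end{proof}

In normal coordinates at $x_k$, let
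\[I_k(r)=\int_{B_0(r)}u_k\,dy\ \Big/\int_{B_0(r)}\frac{\la_k}{|y|}\,dy.\]
Claim \ref{c4} and Fatou's lemma give $\liminf I_k(b_1\la_k)\ge1+\frac23b_0b_1$. Let $0<\eta<\frac12b_0b_1$ be a small constant, to be fixed in Claim \ref{c5}. Let $r_k\le b_1\la_k$ be the first radius at which $I_k=1+\eta$. Since $U<|y|^{-1}$, (c) implies $\de_k=o(r_k)$. For the rest of the proof we rescale by $r_k$ and write
\[u(x)=\frac{r_k}{\la_k}u_k(\exp_{x_k}r_kx),\qquad K(x)=\frac{\la_k^2}{r_k}\psi_k(\exp_{x_k}r_kx),\qquad\de=\frac{\de_k}{r_k},\qquad s=\de+|x|.\]
Let $\tilde g$ be the rescaled metric. By \eqref{normal}, \eqref{eqtheta} and Claim \ref{c3}, we have in $B_0(4)$
\begin{equation}\label{resc}
\begin{gathered}
\triangle_{\tilde g}u=K^2u^5+o(1)u,\qquad|K|u\le C,\qquad|\tilde g_{ij}-\de_{ij}|+|x||\partial\tilde g_{ij}|=o(1)|x|^2,\\
K(0)=(\sqrt3+o(1))\de,\qquad\nabla K(0)=o(1),\qquad\partial^2K=o(1).
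\end{gathered}
\end{equation}
The last estimate is where the exponent $3$ is used. Indeed $|\partial^2K|$ is at most $C(\la_k/\wt{x_k})^3$ times the supremum of $\wt x^3(|\nabla\psi_k|+|\nabla^2\psi_k|)$ over $B_{x_k}(4R(x_k))$, and this product tends to zero by (a).

\begin{claim}\label{c5}
If $\eta$ is small enough, then $u\le C/s$ in $B_0(\frac12)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c5}]
By (c), it suffices to bound $u^\rho(x)=\rho u(\rho x)$ on $\{|x|=\frac12\}$, for any sequence $\rho$ with $\de\ll\rho\le1$. This function satisfies the first line of \eqref{resc}, with $K^\rho(x)=\rho^{-1}K(\rho x)$ in place of $K$. By the choice of $r_k$ and Claim \ref{c4},
\[\int_{B_0(1)}\big|u^\rho-|x|^{-1}\big|\,dx\le C\eta+o(1).\]
The weak Harnack inequality \cite[Theorem 8.18]{GT} then bounds $u^\rho$ in $L^2(B_0(2))$. Let $\Omega=\{\frac14<|x|<\frac34\}$. We test the equation against a cut-off equal to $1$ on $\Omega$ and supported in $B_0(1)\setminus\{0\}$. Since $|x|^{-1}$ is harmonic there, we get $\int_\Omega(K^\rho)^2(u^\rho)^5\le C\eta+o(1)$. Because $|K^\rho|u^\rho\le C$, the potential $\mathcal V=(K^\rho)^2(u^\rho)^4$ satisfies
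\[\int_\Omega\mathcal V^{3/2}\,dx\le C\eta+o(1),\]
with $C$ independent of $\eta$. Now test against $\zeta^2u^\rho$ with $\zeta\in C_c^\infty(\Omega)$. For $\eta$ small, Sobolev's inequality bounds $u^\rho$ in $L^6_{loc}(\Omega)$. Then $\mathcal V\le C(u^\rho)^2$ is bounded in $L^3_{loc}(\Omega)$, and elliptic estimates bound $u^\rho$ locally uniformly in $\Omega$.
\end{proof}

We can now conclude. By Claim \ref{c5} and \eqref{resc}, $|\triangle_{\tilde g}u|\le Cs^{-3}$ in $B_0(\frac12)$. For $|x|\le\frac13$, the scaled $W^{2,p}$ estimates give $|\nabla u|\le Cs^{-2}$, and they bound the mean of $|\partial^2u|$ over $B_x(s/10)$ by $Cs^{-3}$. Hence, in $B_0(\frac13)$,
\begin{equation}\label{flat}
\triangle u=K^2u^5+e,\qquad\int\frac{|e|}s\,dx=o(1),\qquad\int\frac{|e|}{s^2}\,dx=o(|\ln\de|).
\end{equation}
Multiplying by $\nabla u$ and integrating over $B_0(\frac14)$, we find
\[\int_{B_0(1/4)}K\,\nabla K\,u^6\,dx=O(|\ln\de|).\]
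By \eqref{resc}, $K=K(0)+o(1)|x|$ and $\nabla K=\nabla K(0)+o(1)|x|$. With (c) and Claim \ref{c5} this gives $\int Ku^6\ge C^{-1}\de^{-2}$ and $\int|K||x|u^6\le C\de^{-1}$. It follows that $\nabla K(0)=o(\de)$, and therefore
\begin{equation}\label{Kfine}
|\nabla K|=o(1)s,\qquad|K|\le C\de+o(1)s^2.
\end{equation}

The functions $u$ are bounded in $L^2(B_0(2))$, and their Laplacians are locally bounded in $L^1$. So they converge in $L^1(B_0(\frac32))$, and in $C^1_{loc}(B_0(\frac13)\setminus\{0\})$, to a superharmonic function which we write $|x|^{-1}+H$. By \eqref{Kfine}, the integral of $K^2u^5$ over $\{\rho\de<|x|<\frac13\}$ is $O(\rho^{-2})+o(1)$. Together with (c), this shows that $K^2u^5$ converges in $B_0(\frac13)$ to $\omega_2$ times the Dirac mass at the origin. Thus $H$ is harmonic in $B_0(\frac13)$ and superharmonic in $B_0(\frac32)$. By Claim \ref{c4}, $H\ge0$.

Finally we multiply \eqref{flat} by $x\cdot\nabla u+\frac12u$ and integrate. With $r=\frac14$,
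\[\int_{\partial B_0(r)}\Big(\frac u2\partial_ru+r(\partial_ru)^2-\frac r2|\nabla u|^2+\frac r6K^2u^6\Big)=\frac13\int_{B_0(r)}K\,(x\cdot\nabla K)\,u^6\,dx+o(1).\]
By \eqref{Kfine} the integral on the right is at most $o(1)\int(\de+s^2)s^{-4}dx=o(1)$. The left-hand side tends to $-\frac12\omega_2H(0)$. So $H(0)=0$, and $H\equiv0$ by the strong minimum principle. Then $I_k(r_k)\to1$, which contradicts $I_k(r_k)=1+\eta$.

The $u_k$ are thus bounded. Precompactness follows from the compactness of $\triangle_g^{-1}:\CC_q\to\CC_0$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{Th1}}\label{conclusion}

\noindent Let $\gamma\ge3$. Proposition \ref{bound} applies to convergent sequences in $\mathcal D_\gamma$, after multiplying the scalar fields by $m/\sqrt8$. Solutions are the zeros of the smooth map
\[\mathcal F(u)=u-1-\triangle_g^{-1}\big(fu^5+au^{-7}-hu\big),\]
defined for positive $u\in1+\CC_0$. Its differential is $\triangle_g^{-1}L$, where $L$ is the linearized operator at $u$. This is a compact perturbation of the identity of $\CC_0$.

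Call free data \emph{regular} if $0$ is a regular value of $\psi$ and if $L$ is injective on $\CC_0$ at every solution. By Proposition \ref{bound} and the implicit function theorem, regular data have finitely many solutions, and all nearby data have the same number. It remains to prove that regular data are dense.

Given free data, we first make $\psi$ and $\pi$ compactly supported. Next we add to $\psi$ a small positive multiple of a translate of $\Psi$, supported away from both supports. Lastly we add a much smaller multiple of $e^{-\wt x}$, chosen by Sard's theorem so that $0$ becomes a regular value. After these arbitrarily small changes, there are a ball $O$ on which $\pi=0$ and a number $b$ such that
\[\min_{\overline O}\psi>0,\qquad\max_{\partial O}\psi<b<\max_{\overline O}\psi.\]
We now perturb $\psi$ by small functions $\dot\psi\in C_c^\infty(O)$. This keeps $0$ a regular value. It does not change $\pi\,d\psi$, so it does not change $a$.

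We claim that at every solution $u$ the differential of $\mathcal F$ with respect to $(u,\dot\psi)$ is onto. If it is not, the Fredholm alternative gives a nonzero $z\in\CC_0$ with $Lz=0$ and
\[\int_Oz\big(m^2\psi u^5\dot\psi+u\,\nabla\psi\cdot\nabla\dot\psi\big)\,dv_g=0\qquad\text{for all }\dot\psi\in C_c^\infty(O).\]
So $\operatorname{div}_g(zu\nabla\psi)=m^2\psi u^5z$ in $O$. This equation is of first order in $z$, so the locally Lipschitz function $|z|$ satisfies it too. Testing against $(\psi-b)^+$ gives
\[-\int_{O\cap\{\psi>b\}}|z|u|\nabla\psi|^2\,dv_g=m^2\int_O\psi(\psi-b)^+u^5|z|\,dv_g.\]
Hence $z$ vanishes on the nonempty open set $O\cap\{\psi>b\}$. By unique continuation $z\equiv0$, a contradiction.

The set of solutions is compact, so a finite-dimensional space $Y$ of variations $\dot\psi$ gives surjectivity at all of them. By Proposition \ref{bound} this remains true for all small $\dot\psi\in Y$. The pairs $(u,\dot\psi)$ with $\mathcal F=0$ and $\dot\psi\in Y$ small thus form a smooth second countable manifold of dimension $\dim Y$, possibly empty. Regular values of its projection to $Y$ correspond to regular data, and they are dense by Sard's theorem. This ends the proof of Theorem \ref{Th1}.\qed

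\section{Proof of Theorem \ref{Th2}}\label{vacuum}

\noindent Let $\tau_\infty=\sqrt{3\Lambda}$ and $q=\min(2\gamma,4)$. Here $h=0$ and $f=\frac1{12}(\tau_\infty^2-\tau^2)$. The decaying solution of $\operatorname{div}\mathcal LW=J$ satisfies $\mathcal LW=\KK J$, where $\KK$ is convolution with a kernel which is smooth away from the origin and homogeneous of degree $-2$. In particular $|J|\le\wt x^{-2\gamma}$ implies $|\KK J|\le C\wt x^{-2}$. The system becomes
\begin{equation}\label{vac}
\triangle u=fu^5+\tfrac18|\sigma+\KK J|^2u^{-7},\qquad J=\tfrac23u^6d\tau.
\end{equation}
We work in the neighborhood defined by
\[\sup\wt x^\gamma|\sigma|+\sup\wt x^{2\gamma}\big(|\tau-\tau_\infty|+|d\tau|\big)<\theta.\]
For small $\theta$, the contraction principle gives a unique solution $\ub$ of \eqref{vac} with $|\ub-1|\le\frac12$, and it depends continuously on the data. Let $\bar J=\frac23\ub^6d\tau$, $\bar S=\sigma+\KK\bar J$ and $a=\frac18|\bar S|^2$. Then $|\bar S|\le C\theta\wt x^{-q/2}$, and $\ub$ is a strictly stable solution of the scalar equation \eqref{EL}. The constants $\Gamma$, $C_1$ and $t_\pm$ can be taken independent of $\theta$.

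\medskip
\noindent We argue as in Section \ref{slow}. Fix $(\sigma,\tau)$ in the neighborhood, with $\tau-\tau_\infty$ compactly supported; such pairs are dense. Choose $x_k$ and $\la_k$ as in \eqref{choice}, and set $\ell=1$, $\de=\la^{-1}$ and $\xi=x_k+\de p$. The mean curvatures corresponding to $f+\la^{-6}\Psi(\cdot-x_k)^2$ converge to $\tau$. So it suffices to consider any sequence $(\sigma_k,\tau_k)\to(\sigma,\tau)$ with
\[f_k=f+\la^{-6}\Psi(\cdot-x_k)^2+e_k,\qquad|e_k|+|\nabla e_k|\le\la^{-20}\wt x^{-2\gamma},\]
and to find solutions whose masses tend to infinity. The sequence $(f_k)$ has peaks. From now on $\ub,\bar J,\bar S$ refer to $(\sigma_k,\tau_k)$; the coefficients $a_k$ converge in $\CC_q$. We treat the coupling as the extra term $\NN_k$ of Section \ref{estimates}. The difficulty is that the total momentum of the bubble is too large for general $(\phi,t,p)$. We truncate it, and show afterwards that the truncation is inactive.

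Let $u=\ub+B+w_0+\phi$ be as in Claim \ref{c2}. Let $J=\frac23u^6d\tau_k$ and $\zeta=\chi(|\cdot-x_k|)$, and set
\[J_1=\zeta J,\qquad J_2=(1-\zeta)J-\bar J,\qquad P=\int J_1\,dx\in\RR^3.\]
Let $\hat P$ be the nearest point projection of $P$ onto $\overline{B_0(\la^{1/2})}$. Let $\varrho=\de^{-3}\varrho_0((\cdot-\xi)/\de)$, where $\varrho_0\in C_c^\infty(B_0(1))$ has integral $1$. We define
\[S_1=\KK\big(J_1+(\hat P-P)\varrho\big),\qquad S=\bar S+\KK J_2+S_1,\qquad\NN_k=\tfrac18\big(|S|^2-|\bar S|^2\big)u^{-7}.\]
For each $k$, $\NN_k$ is a continuous and bounded function of $(\phi,t,p)$ with values in $\CC_q$. If $\hat P=P$, then $S=\sigma_k+\KK J$.

\begin{claim}\label{c6}
If $\theta$ is small enough, then $\NN_k$ satisfies \eqref{extra}.
\end{claim}

\begin{proof}
On the support of $\tau-\tau_\infty$ we have $|u-\ub|\le\eta+o(1)$. Off this support, $\bar J=o(1)\wt x^{-2\gamma}$, and $(1-\zeta)J$ involves only $\nabla e_k$. So $|J_2|\le(C\theta\eta+o(1))\wt x^{-2\gamma}$, and
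\[\big||\bar S+\KK J_2|^2-|\bar S|^2\big|\le(C\theta^2\eta+o(1))\wt x^{-q}.\]
On the support of $\zeta$ we have $u\le C\la/s$ and $|df_k|\le C\la^{-6}s$. Hence $|J_1|\le Cs^{-5}$ and $|P|\le C\de^{-2}$. The field $J_1-P\varrho$ is $O(s^{-5})$ and has zero integral. For $r\le\de$ its image under $\KK$ is $O(\de^{-4})$. For $r\ge\de$ we subtract from the kernel its value at $x-\xi$, and split the integral at distance $r/2$ from $\xi$. This gives the bound $C(\de^{-1}r^{-3}+r^{-4})$. Since $\de^{-1}=\la$, we obtain $|S_1|\le C(\la s^{-3}+\la^{1/2}s^{-2})$. By \eqref{size},
\begin{equation}\label{S1}
|S_1|^2u^{-7}\le C\la(\la+s)^{-4},\qquad\text{so that}\qquad\big\||S_1|^2u^{-7}\big\|_*\le C\la^{-1}.
\end{equation}
The cross terms with $S_1$ are $o(1)$ by the Cauchy--Schwarz inequality. Thus $\|\NN_k\|_*\le C\theta^2\eta+o(1)$, where $C$ depends only on $\Lambda$ and $\gamma$.
\end{proof}

The proof of Proposition \ref{glue} now gives a solution of $\triangle u=f_ku^5+\frac18|S|^2u^{-7}$ which satisfies \eqref{size}.

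\begin{claim}\label{c7}
For this solution, $P=O(1)$.
\end{claim}

\begin{proof}
In $B_\xi(3\la)$ we have $u\le C\la/s$ and $|f_k|\le C\la^{-6}$. By \eqref{S1} we also have $|S|^2u^{-7}\le C\la^{-3}$ there. So $|\triangle u|\le C\la s^{-3}$, and consequently $|\nabla u|\le C\la s^{-2}$ in $B_\xi(2\la)$. We multiply the equation by $\chi_\la\nabla u$, where $\chi_\la=\chi(r/\la)$, and integrate by parts:
\[\Big|\int\chi_\la u^6\,df_k\Big|\le C\int|\nabla\chi_\la|\big(|\nabla u|^2+|f_k|u^6\big)+C\int\chi_\la|S|^2u^{-7}|\nabla u|\le C.\]
On the support of $\chi_\la-\zeta$ we have $df_k=de_k$, so $\int\zeta u^6df_k=O(1)$ as well. Finally $d\tau_k=-6\tau_k^{-1}df_k$. On the support of $\zeta$ we have $\tau_k^{-1}=\tau_\infty^{-1}+O(\la^{-6})$, and $\int\zeta u^6|df_k|\le C\la^2$. The claim follows.
\end{proof}

Since $\la\to\infty$, we have $\hat P=P$ for large $k$, and $u$ solves \eqref{vac}. The term $|S|^2u^{-7}$ is nonnegative, so the estimate of \eqref{mass} in Section \ref{estimates} gives a mass of at least $C^{-1}\la_k-C$. Hence for each $j$, the data admitting a solution of mass greater than $j$ contain an open and dense subset of the neighborhood. This proves Theorem \ref{Th2}.\qed

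\section{Proof of Theorem \ref{Th3}}\label{closed}

\noindent Here $W=0$ and $a=\frac18|\sigma|^2$. Since $g$ has positive Yamabe type and $\sigma\not\equiv0$, the equation with coefficients $(\frac18S_g,0,a)$ has a positive solution; see Isenberg \cite{Ise}. By \eqref{lin}, this solution is strictly stable.

Let $z_i=2^{-i}$. With a dyadic partition of unity we construct an even smooth function $\varphi$ near $0\in\RR$, flat at $0$ and positive elsewhere, such that for large $i$
\[\varphi(z)=e^{-i^2}\big(1-(z/z_i-1)^2\big)\qquad\text{when }|z-z_i|\le z_i/8.\]
Let $x=(x_1,x')\in\RR\times\RR^2$ be normal coordinates at a point of $M$. For small $\la>0$ we set $\ell=\la^4$, $\chi_\ell=\chi(|x|/\ell)$ and
\[\psi_\la=\la^{-3}\chi_\ell\,\big(\varphi(x_1)-|x'|^2\big),\qquad\Theta_\la=\la^{-6}\big(\chi_\ell|x'|^4+(1-\chi_\ell)\ell^4\big).\]
These are smooth functions on $M$. They satisfy $|\nabla^j\psi_\la|\le C\la^{-3}\ell^{2-j}$ for $j\le2$, and both tend to zero in $C^1(M)$ as $\la\to0$.

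If $\tau=0$ we take $\psi=\psi_\la$, so that $f=\frac18m^2\psi_\la^2$. If $\tau\ne0$ we take the smooth function
\[\psi=m^{-1}\Big(\tfrac23\tau^2+8\psi_\la^2+8\Theta_\la\Big)^{\frac12},\]
so that $f=\psi_\la^2+\Theta_\la$. This $f$ vanishes only at $x=0$. In both cases $(h,f,a)\to(\frac18S_g,0,a)$ uniformly as $\la\to0$.

\begin{claim}\label{c8}
If $\la$ is small enough, then for every $i$ with $z_i\le\ell/4$, equation \eqref{EL} has a solution of volume at least $i$.
\end{claim}

\begin{proof}
Otherwise the claim fails along a sequence of pairs $(\la,i)$ with $\la\to0$ and $z_i\le\ell/4$; in particular $i\to\infty$. We take $(z_i,0)$ as base points, and set
\[\de=\la^{-1}e^{-i^2},\qquad\xi(p)=\big(z_i+\la^{-1}z_i^2p_1,\ \de p'\big).\]
Then \eqref{scales} holds, and both $\de$ and $\la^{-1}z_i^2$ are $o(z_i)$. So $\chi_\ell=1$ and $\varphi$ is given by its quadratic expression at all points within $O(\de)$ of $\xi$. We compute
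\[\psi_\la(\xi)=(1+o(1))\de\la^{-2},\qquad\partial\psi_\la(\xi)=-2\la^{-3}\de\,p,\qquad\varphi''=-2e^{-i^2}z_i^{-2}=o(1).\]
Therefore $\psi_\la$ satisfies \eqref{square} with $A_0(y)=|y'|^2$. Moreover $|x'|\le Cs$ on the support of $\chi_\ell$, and $s\ge\ell/2$ where $\chi_\ell\ne1$. Hence $0\le\Theta_\la\le C\la^{-6}\min(s,\ell)^4$. Since $\de=o(\la)$, adding $\Theta_\la$ preserves \eqref{H1}--\eqref{H3}.

In both cases the coefficients $f$ thus have peaks, and Proposition \ref{glue} gives solutions satisfying \eqref{size}. Their volumes are at least $C^{-1}\la^6\de^{-3}=C^{-1}\la^9e^{3i^2}$. Since $\la^4\ge2^{-i}$, this eventually exceeds $i$, a contradiction.
\end{proof}

We fix one value of $\la$ as in Claim \ref{c8}. The free data are then fixed, and letting $i\to\infty$ proves Theorem \ref{Th3}.\qed

\end{document}
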